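\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}_x}

\begin{document}

\title{A short proof of non--uniqueness for the isentropic Euler equations
with Riemann data close to a shock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiodaroli and Kreml proved that the two--dimensional isentropic Euler
equations have infinitely many admissible weak solutions for Riemann data
which produce a shock and a rarefaction wave and are close enough to a single
shock. We give a short proof. The oscillations are placed in one wedge which
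is at rest on average and is bounded on one side by a contact discontinuity.
The jump conditions are then solved at sight, and admissibility reduces to the
fact that a strictly convex function lies below its chords.
\end{abstract}

\section{Introduction}

This note is about the isentropic Euler system in the plane,
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\de_t\rho+\dv(\rho v)=0,\\
\de_t(\rho v)+\dv(\rho v\otimes v)+\nabla_x p(\rho)=0,
\end{array}\right.
\end{equation}
for a density $\rho>0$ and a velocity $v$ depending on $x=(x_1,x_2)\in\R^2$ and
$t>0$. The pressure is $p(\rho)=\rho^\gamma$ with $\gamma\ge1$, and the internal
energy $\ep$ satisfies $\rho^2\ep'(\rho)=p(\rho)$. The \emph{energy inequality} is
\begin{equation}\label{eq:energy}
\de_tE+\dv\big[(E+p(\rho))v\big]\le0,
\qquad E=\rho\ep(\rho)+\tfrac12\rho|v|^2 .
\end{equation}
Each scalar relation in \eqref{eq:euler}--\eqref{eq:energy} has the form
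$\de_tU+\dv F=0$ or $\le0$. A bounded pair $(\rho,v)$ is an \emph{admissible
weak solution} if, for all $\varphi\in C_c^\infty(\R^2\times[0,\infty))$ with
$\varphi\ge0$, the quantity
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_{\R^2}(U\de_t\varphi+F\cdot\nabla_x\varphi)\,dx\,dt
+\int_{\R^2}U^0\varphi(\cdot,0)\,dx
\end{equation}
is zero for mass and momentum and nonnegative for the energy. Here $U^0$ is
computed from the initial data, which will be the Riemann data
\begin{equation}\label{eq:data}
(\rho^0,v^0)(x)=
\begin{cases}(\rho_-,v_-)&\text{for }x_2<0,\\
(\rho_+,v_+)&\text{for }x_2>0,\end{cases}
\end{equation}
with constants $\rho_\pm>0$ and $v_\pm=(v_{\pm1},v_{\pm2})$. We write
$p_\pm=p(\rho_\pm)$ and
\[
w=v_{-2}-v_{+2},\qquad
S=S(\rho_-,\rho_+)=\sqrt{\frac{(\rho_+-\rho_-)(p_+-p_-)}{\rho_+\rho_-}} .
\]

The problem always has a self--similar solution depending only on $x_2/t$, see
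\cite{Da}. Let $\rho_-\ne\rho_+$ and $v_{-1}=v_{+1}$. As $w$ decreases, this
solution consists of two shocks ($w>S$), of one shock ($w=S$), of a shock and a
rarefaction wave, and finally of rarefaction waves alone. In the last case it is
the only admissible solution \cite{ChCh,FeKr}. In the presence of a shock the
convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} produces
infinitely many others. The first examples are due to Chiodaroli, De Lellis and
Kreml \cite{CDK}. Chiodaroli and Kreml treated $w>S$ in \cite{CK1} and $w$
slightly below $S$ in \cite{CK2}. Independently of \cite{CK2}, Markfelder and
Klingenberg \cite{MK} settled all remaining cases with a shock. B\v rezina,
Chiodaroli and Kreml \cite{BCK} extended \cite{CK1,CK2} to $v_{-1}\ne v_{+1}$.

Our aim is a simple proof of the main theorem of \cite{CK2}, in the following
form.

\begin{theorem}\label{t:main}
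Let $p(\rho)=\rho^\gamma$, $\gamma\ge1$, and let $\rho_\pm>0$,
$\rho_-\neq\rho_+$. There is a number $V=V(\rho_-,\rho_+,\gamma)\in(0,S)$ such
that, for all $v_\pm\in\R^2$ with
\[
V<v_{-2}-v_{+2}<S,
\]
the problem \eqref{eq:euler}, \eqref{eq:data} has infinitely many bounded
admissible weak solutions.
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{CK2} one has $\gamma>1$, the number $V$ also depends on
$v_{+2}$, and the proof assumes $v_{-1}=v_{+1}$. As in \cite{CK2}, the result
holds in every dimension $d\ge2$: the construction below works with functions
independent of the additional variables.
\end{remark}

The proofs in \cite{CK2} and \cite{MK} start from an algebraic system, derived in
\cite{CDK,CK1}, which describes a general \emph{fan subsolution}. They solve its
four equations by radicals, with the intermediate density as a parameter, and
then study the signs of the resulting expressions, including two coupled energy
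inequalities. We do not use this system. For $\rho_-<\rho_+$ we pass to a frame
in which $v_{+2}=0$ and let the gas in a wedge oscillate around the velocity
zero, with just enough kinetic energy to bring its effective pressure up to
$p_+$. Nothing flows through the right side of the wedge, so the energy condition
there is void. The left side satisfies the jump relations of a single shock. No
free parameter remains, and there is one inequality to check.

Several ingredients come from earlier work. Balancing a pressure jump by the
kinetic energy of oscillations is the idea behind the compressible example in
\cite{DS2}, and the wedge geometry is that of \cite{CDK}. The concluding remarks
of \cite{CK2} observe that the right energy condition simplifies when the mean
normal velocity in the wedge equals $v_{+2}$, but this case is not used there to
prove the theorem. Closest to our construction is that of Klingenberg, Kreml,
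M\'acha and Markfelder \cite{KKMM} for the full Euler system. They normalize
$v_+=0$ and make the last of three interfaces a contact discontinuity. What we
add is that, for \eqref{eq:euler}, one wedge with isotropic oscillations of mean
zero is enough, and that its admissibility is immediate.

\section{Preliminaries}

The only analytic tool is the following lemma on incompressible flows. It does
not involve the Riemann problem or the pressure law.

\begin{lemma}\label{l:ci}
Let $\Omega\subset\R^2\times\R$ be open and nonempty, and let $C>0$. There are
infinitely many $z\in L^\infty(\R^2\times\R;\R^2)$ with
$|z|^2=C\,\mathbf 1_\Omega$ a.e.\ and
\begin{equation}\label{eq:z}
\dv z=0,\qquad \de_tz+\dv\big(z\otimes z-\tfrac12|z|^2\,\id\big)=0
\qquad\text{in }\mathcal D'(\R^2\times\R).
\end{equation}
\end{lemma}

The lemma goes back to \cite{DS1,DS2}. It is the case $(\tilde v,\tilde u)=0$ of
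\cite[Lemma 3.7]{CDK}, on which \cite{CK2} and \cite{MK} also rely. The Appendix
recalls a proof, so that Theorem \ref{t:main} depends on no quoted result about
the Euler equations.

We also use two symmetries. If $(\rho,v)$ is an admissible weak solution, so are
\begin{equation}\label{eq:sym}
(\rho,v+b)(x-bt,t),\quad b\in\R^2,\qquad\text{and}\qquad(\rho,-v)(-x,t),
\end{equation}
with the correspondingly transformed data. Indeed, the first map adds to
\eqref{eq:energy} a linear combination of the equations \eqref{eq:euler}, and
the second is a rotation. Neither changes $w$. Taking $b=-(v_{-1},v_{+2})$, we
may therefore assume that
\begin{equation}\label{eq:frame}
v_-=(0,w),\qquad v_+=(a,0)\qquad\text{for some }a\in\R .
\end{equation}

\begin{proposition}\label{p:wedge}
Assume \eqref{eq:frame}, and let $\rho_1,\sigma,C>0$ satisfy
\begin{align}
p(\rho_1)+\tfrac12\rho_1C&=p_+,\label{eq:contact}\\
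\rho_1\sigma&=\rho_-(w+\sigma),\label{eq:mass}\\
p_+-p_-&=\rho_-(w+\sigma)\,w,\label{eq:mom}\\
\rho_1\sigma\big(\ep(\rho_1)+\tfrac12C\big)
&\le\rho_-(w+\sigma)\big(\ep(\rho_-)+\tfrac12w^2\big)+p_-w.\label{eq:adm}
\end{align}
Then \eqref{eq:euler}, \eqref{eq:data} has infinitely many bounded admissible
weak solutions, all equal to $(\rho_+,v_+)$ for $x_2>0$.
\end{proposition}

\begin{proof}
Divide the half space $t>0$ into
\[
P_-=\{x_2<-\sigma t\},\qquad P_1=\{-\sigma t<x_2<0\},\qquad P_+=\{x_2>0\}.
\]
Take any $z$ from Lemma \ref{l:ci} with $\Omega=P_1$, and set
\[
(\rho,v)=(\rho_\pm,v_\pm)\ \text{ in }P_\pm,\qquad
(\rho,v)=(\rho_1,z)\ \text{ in }P_1 .
\]
The energy $E$ takes constant values $E_-,E_1,E_+$ in the three regions. By
\eqref{eq:contact}, the momentum flux in $P_1$ is
$p_+\id+\rho_1(z\otimes z-\frac12|z|^2\id)$. Hence the pairs $(U,F)$ for mass,
momentum and energy are the sums of a piecewise constant part and, respectively,
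\[
(0,\rho_1z),\qquad
\rho_1\big(z,\,z\otimes z-\tfrac12|z|^2\id\big),\qquad
\big(0,(E_1+p(\rho_1))z\big).
\]
These three terms vanish for $t<0$ and, by \eqref{eq:z}, are divergence free in
the whole space--time. So they contribute nothing to \eqref{eq:weak}, even when
$\varphi(\cdot,0)\neq0$.

The piecewise constant part attains the initial data and is independent of
$x_1$. Its values $(U,F_2)$ are
\[
\begin{array}{l|c|c|c}
 &P_-&P_1&P_+\\ \hline
\text{mass}&(\rho_-,\ \rho_-w)&(\rho_1,\ 0)&(\rho_+,\ 0)\\
x_1\text{--momentum}&(0,\ 0)&(0,\ 0)&(\rho_+a,\ 0)\\
x_2\text{--momentum}&(\rho_-w,\ \rho_-w^2+p_-)&(0,\ p_+)&(0,\ p_+)\\
\text{energy}&(E_-,\ (E_-+p_-)w)&(E_1,\ 0)&(E_+,\ 0)
\end{array}
\]
On an interface $x_2=\nu t$ we need $[F_2]-\nu[U]=0$ in the first three rows and
$[F_2]-\nu[U]\le0$ in the last, where $[\,\cdot\,]$ is the right value minus the
left one. For $\nu=0$ this holds because $F_2$ does not jump. For $\nu=-\sigma$
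the second row is trivial, and the others are \eqref{eq:mass}, \eqref{eq:mom} and
\eqref{eq:adm}. Different fields $z$ give different solutions.
\end{proof}

\section{Proof}

\subsection{The case $\rho_-<\rho_+$}\label{s:main}

Assume \eqref{eq:frame} and put $\tau_\pm=1/\rho_\pm$, so that
$S^2=(p_+-p_-)(\tau_--\tau_+)$. For $0<w<S$ define $\tau\in(\tau_+,\tau_-)$ by
\begin{equation}\label{eq:tau}
w^2=(p_+-p_-)(\tau_--\tau),
\end{equation}
and set
\[
j=\frac{p_+-p_-}{w},\qquad \rho_1=\frac1\tau,\qquad \sigma=j\tau,\qquad
C=2\tau\,(p_+-\tau^{-\gamma}).
\]
All these numbers are positive, the last one because $\tau>\tau_+$. The choice of
$C$ gives \eqref{eq:contact}. By \eqref{eq:tau} we have $w=j(\tau_--\tau)$, so
$\rho_-(w+\sigma)=j=\rho_1\sigma$. This gives \eqref{eq:mass} and \eqref{eq:mom}.

It remains to check \eqref{eq:adm}. Divide it by $j$ and use
\[
\frac{w^2}2+\frac{p_-w}{j}=\frac{p_++p_-}{2}(\tau_--\tau),\qquad
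\ep(\rho_1)-\ep(\rho_-)=\int_\tau^{\tau_-}s^{-\gamma}\,ds .
\]
It becomes $D(\tau)\ge0$, where
\[
D(\tau)=\frac{p_++p_-}{2}(\tau_--\tau)-\int_\tau^{\tau_-}s^{-\gamma}\,ds
-\tau\,(p_+-\tau^{-\gamma}).
\]
At $\tau=\tau_+$ the last term vanishes, and
\begin{equation}\label{eq:chord}
D(\tau_+)=\frac{\tau_+^{-\gamma}+\tau_-^{-\gamma}}{2}(\tau_--\tau_+)
-\int_{\tau_+}^{\tau_-}s^{-\gamma}\,ds>0,
\end{equation}
because the strictly convex function $s^{-\gamma}$ lies below its chord. By
continuity, $D\ge0$ on $[\tau_+,\tau_*]$ for some $\tau_*\in(\tau_+,\tau_-)$
depending only on $\rho_\pm$ and $\gamma$. Let
\[
V=\sqrt{(p_+-p_-)(\tau_--\tau_*)}\in(0,S).
\]
If $V<w<S$, then $\tau_+<\tau<\tau_*$, and Proposition \ref{p:wedge} applies.

\subsection{The case $\rho_->\rho_+$}

The rotation in \eqref{eq:sym} exchanges $\rho_-$ and $\rho_+$ and preserves $w$
and $S$. So the first case applies, with
$V(\rho_-,\rho_+,\gamma)=V(\rho_+,\rho_-,\gamma)$. This proves Theorem
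\ref{t:main}.\qed

\section{Concluding remarks}

The threshold is easy to compute. In the example $\gamma=2$, $\rho_-=1$,
$\rho_+=4$ of \cite{CK2} we find $D(\tau)=\frac12(19-49\tau)$. Thus
$V=15\sqrt2/7\approx3.03$ works for every $v_{+2}$, while $S\approx3.35$. For
several values of $v_{+2}$ the numerical thresholds reported in \cite{CK2} are
smaller than this. No data are lost, however. The right side of our wedge moves
with the gas, so any wave of the third family can be attached to it. With the
patching idea of \cite{MK}, this recovers the non--uniqueness theorems of
\cite{CK1,MK,BCK} at once.

\begin{theorem}\label{t:all}
Let $\gamma\ge1$, $\rho_\pm>0$ and $v_\pm\in\R^2$. If the self--similar solution
of \eqref{eq:euler}, \eqref{eq:data} contains a shock, then there are infinitely
many bounded admissible weak solutions.
\end{theorem}

\begin{proof}
We use the classical wave curves, see \cite{Da} or \cite[Section 2]{CK1}. For
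$r>0$ let
\[
\phi(r)=
\begin{cases}
v_{+2}-\int_r^{\rho_+}s^{-1}\sqrt{p'(s)}\,ds&\text{if }r\le\rho_+,\\
v_{+2}+S(r,\rho_+)&\text{if }r\ge\rho_+ .
\end{cases}
\]
This function is continuous and strictly increasing. The state
$W_r=(r,(v_{+1},\phi(r)))$ is joined to $(\rho_+,v_+)$ on its right by an
admissible $3$--wave (a rarefaction or a shock, trivial if $r=\rho_+$) whose
speeds all exceed $\phi(r)$. After the rotation in \eqref{eq:sym}, if necessary,
the self--similar solution contains a $1$--shock. This means that
$v_{-2}-\phi(\rho_M)=S(\rho_-,\rho_M)$ for some $\rho_M>\rho_-$.

Take $r$ slightly larger than $\rho_M$, so that
\[
0<v_{-2}-\phi(r)<S(\rho_-,\rho_M)<S(\rho_-,r),
\]
and apply Section \ref{s:main} to the left state $(\rho_-,v_-)$ and the right
state $W_r$. As $r\downarrow\rho_M$, the number $\tau$ in \eqref{eq:tau} tends to
$1/\rho_M$, and $D(\tau)$ tends to the positive quantity \eqref{eq:chord} for the
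densities $\rho_-,\rho_M$. Fix $r$ with $D(\tau)>0$. In the original frame,
Proposition \ref{p:wedge} gives infinitely many admissible solutions equal to
$W_r$ for $x_2>\phi(r)t$. In that region replace $W_r$ by the $3$--wave. Each
pair $(U,F)$ of the resulting function is the sum of those of the two solutions
minus that of the constant $W_r$. By linearity of \eqref{eq:weak}, it is an
admissible weak solution with data \eqref{eq:data}.
\end{proof}

\appendix
\section{Appendix: proof of Lemma \ref{l:ci}}

This is the argument of \cite{DS1,DS2}, specialized to our case; nothing in it is
new. The scaling $z\mapsto\sqrt C\,z(x,\sqrt C\,t)$ reduces the lemma to $C=1$.
Up to a null set, $\Omega$ is a countable union of disjoint open cubes, and
solutions for these cubes can be added. So we may assume that $\Omega$ is a cube.

Let $\mathcal S_0$ be the space of symmetric traceless $2\times2$ matrices, and put
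\[
k(b)=(b,\ b\otimes b-\tfrac12\id),\qquad
K=\{k(b):|b|=1\}\subset\R^2\times\mathcal S_0\cong\R^4 .
\]
Let $\mathcal U$ be the interior of the convex hull of $K$, and let
$d=\operatorname{dist}(\cdot,K)$. Since $K$ lies on a sphere, $d>0$ on
$\mathcal U$. A nonzero linear functional evaluated at $k(\cos\theta,\sin\theta)$
is a nonzero trigonometric polynomial of mean zero, so it takes both signs. Hence
$0\in\mathcal U$. We look for $y=(z,u)$ which vanishes outside $\Omega$, lies in
$K$ a.e.\ in $\Omega$, and solves
\begin{equation}\label{eq:lin}
\dv z=0,\qquad\de_tz+\dv u=0 .
\end{equation}

\medskip\noindent\emph{Step 1: localized waves.}
With $\nabla^\perp=(-\de_2,\de_1)$, the field
\[
L\psi=\big(\nabla^\perp\Delta\psi,\
-\de_t(\nabla\otimes\nabla^\perp+\nabla^\perp\otimes\nabla)\psi\big)
\]
solves \eqref{eq:lin} for every smooth $\psi$. Two distinct unit vectors can be
written as $b=c\xi+s\xi^\perp$, $b'=c\xi-s\xi^\perp$ with $|\xi|=1$, and then
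\[
k(b)-k(b')=2s\big(\xi^\perp,\ c(\xi\otimes\xi^\perp+\xi^\perp\otimes\xi)\big).
\]
For $h=\lambda(k(b)-k(b'))$ and $\chi\in C_c^\infty(\Omega)$ it follows that
\begin{equation}\label{eq:wave}
L\big[-2\lambda s\,n^{-3}\chi\sin (n(\xi\cdot x-ct))\big]
=\chi h\cos (n(\xi\cdot x-ct))+O(1/n)
\end{equation}
uniformly as $n\to\infty$.

\medskip\noindent\emph{Step 2: long segments.}
By Carath\'eodory's theorem, each $y\in\mathcal U$ is a convex combination
$\sum_{i=1}^5\lambda_ik_i$ of points of $K$; let $\lambda_1$ be the largest
weight. Since $y-k_1=\sum_{i\ge2}\lambda_i(k_i-k_1)$, one of the vectors
$h=\frac12\lambda_i(k_i-k_1)$ satisfies $|h|\ge d(y)/8$. The points $y\pm2h$ lie
in the convex hull of $K$, so $y+[-1,1]h\subset\mathcal U$.

\medskip\noindent\emph{Step 3: perturbation.}
Let $X$ be the set of all $L\psi$, $\psi\in C_c^\infty(\Omega)$, with values in
$\mathcal U$. It contains $0$ and is bounded in $L^\infty$. We claim that for
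each $y\in X$ there is a sequence $\omega_n\rightharpoonup0$ in $L^2(\Omega)$
such that, for large $n$,
\begin{equation}\label{eq:gain}
y+\omega_n\in X,\qquad\|\omega_n\|_{L^2}^2\ge10^{-3}\int_\Omega d(y)^2 .
\end{equation}
Given a point of $\Omega$, let $h$ be the vector of Step 2 for the value of $y$
there. On all small closed balls $B\subset\Omega$ centered at this point we have
$y+[-1,1]h\subset\mathcal U$ and $|h|\ge d(y)/9$. By Vitali's covering theorem,
finitely many disjoint balls of this kind carry at least half of
$\int_\Omega d(y)^2$. In each of them take the wave \eqref{eq:wave}, with $\chi$
supported in $B$, $0\le\chi\le1$ and $\int\chi^2\ge|B|/2$. Let $\omega_n$ be the
sum of these waves. Then $\omega_n\rightharpoonup0$, by compactness
$y+\omega_n\in X$ for large $n$, and
\[
\lim_{n\to\infty}\|\omega_n\|_{L^2}^2\ge\frac14\sum_B|h|^2|B|
\ge\frac1{648}\int_\Omega d(y)^2 .
\]

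\medskip\noindent\emph{Step 4: iteration.}
Starting from $y_0=0$, use Step 3 to choose $y_{m+1}=y_m+\eta_m$ so that
\eqref{eq:gain} holds for $(y_m,\eta_m)$ and
$|\langle\eta_m,\eta_l\rangle|\le2^{-m}$ for all $l<m$. Then for $M<N$
\[
\Big|\,\|y_N-y_M\|_{L^2}^2-\sum_{M\le m<N}\|\eta_m\|_{L^2}^2\Big|
\le2\sum_{m\ge M}m2^{-m}.
\]
Taking $M=0$ shows that $\sum\|\eta_m\|_{L^2}^2<\infty$, and then the same
estimate shows that $y_m$ converges in $L^2$. The limit $y=(z,u)$ solves
\eqref{eq:lin} and vanishes outside $\Omega$. By \eqref{eq:gain}, $d(y)=0$ a.e.\
in $\Omega$. So $z$ has the required properties.

Finally, given finitely many such fields $z^i$, we may also require that
$\sum_m|\langle\eta_m,(z^i,0)\rangle|<|\Omega|$ for each $i$. Then
$\langle z,z^i\rangle<|\Omega|=\|z^i\|_{L^2}^2$, so $z$ differs from all of them.
Hence there are infinitely many.\qed

\end{document}
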